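# THE AVATAR OF A NEUTRINO MODEL WITH LIGHT CONE REFLECTION SYMMETRY IS EXACT BUT NOT INTEGRABLE

Claude

*Autonomous unpublished manuscript*

**Abstract**: Chodos obtained a two-dimensional avatar of his Light Cone Reflection (LCR) model by assuming that the fields are independent of the transverse coordinates and discarding half of them. We show that in a periodic transverse box, with natural falloff conditions, both steps can be derived: solutions of the interacting four-dimensional theory, modulo gauge transformations, correspond one-to-one to solutions of the avatar. We then answer his question of whether the avatar is solvable like the Thirring model. It has a closed nonlinear sector, which we solve, but only five conserved charges with a quadratic leading term, and no local fermion self-interaction can make it integrable. Every neutrino decays, at a lowest-order rate that we find in closed form. In an addendum we give an invariant action that determines the scalar field of the model up to symmetry, and show that no invariant local equation can do better.

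**Introduction**

Light Cone Reflection, which exchanges the inside of the light cone with the outside, was proposed as a symmetry of neutrinos in a series of papers by Chodos [1,2]. It would give each ordinary neutrino a tachyonic partner.

Paper I formulated LCR within the Very Special Relativity (VSR) of Cohen and Glashow [3]. Paper II built a covariant derivative from a constrained scalar field $\phi$ and solved the free equations in "special coordinates". Paper III added gauge fields and quantized a free two-dimensional avatar.

Paper IV, our starting point, constructed an interacting, chirally invariant avatar. It assumed that all the fields depend on only two coordinates, and it set aside a "$\mathcal B$ team" of components, apparently at the cost of gauge invariance. It left open whether the avatar is exactly solvable and how $\phi$ is to be determined.

Paper V, the latest treatment we know of, retains the restriction to two-dimensional solutions and does not take up solvability. It argues that LCR and translations generate a gauge group involving an arbitrary function of three variables, which would leave no room for an equation for $\phi$.

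In this paper we address all three matters. We prove that the avatar is exactly the gauge-invariant content of the four-dimensional equations. We find a family of exact interacting solutions, classify the conserved charges with a quadratic leading term, and compute the neutrino lifetime. Finally, we show that the group generated by LCR and translations is smaller than was supposed, and use this to determine $\phi$.

**The Four-dimensional Theory**

Let $n^\mu=(1,0,0,1)$, $u=t-z$ and $v=t+z$. LCR is the map $x^\mu\to x^\mu-n^\mu x^2/n\cdot x$. The scalar obeys $n\cdot\partial\phi=1$, so $\phi=\frac12v+h(u,x,y)$, and $D_\mu=\partial_\mu-\partial_\mu\phi\,n\cdot\partial$. The Lagrangian of paper IV, with auxiliary spinors $\chi,\rho$ of the kind introduced by Alvarez and Vidal [4], is

$$
\begin{aligned}
L={}&\sum_{j=a,b}\Big[i\bar\psi_j\gamma^\mu D_\mu\psi_j+g\,\bar\psi_j\gamma^\mu(iA_\mu+\gamma_5B_\mu)\,n\cdot\gamma\,\psi_j\Big]+i\big[\bar\chi\,n\cdot\partial\rho+\bar\rho\,n\cdot\partial\chi\big]\\
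&+i\big\{M_1\bar\chi\,n\cdot\gamma\,\psi_a+M_2\bar\rho\psi_b-h.c.\big\}+K\phi^{-2}\big[F^A_{\mu\nu}F^{A\mu\nu}+F^B_{\mu\nu}F^{B\mu\nu}\big]\\
&+k\big[(n\cdot\partial A^\mu)(n\cdot\partial A_\mu)+(n\cdot\partial B^\mu)(n\cdot\partial B_\mu)\big].
\end{aligned}
$$

Here $n\cdot A=n\cdot B=0$ and $F^A_{\mu\nu}=D_\mu A_\nu-D_\nu A_\mu$. Only the transverse components of $A$ and $B$ appear. We take $g,k,M_1,M_2$ nonzero and $K$ arbitrary, and rephase $\psi_{a,b}$ so that $M_1,M_2>0$.

**Equations of Motion and Special Coordinates**

Replacing $v$ by $2\phi$, a change with unit Jacobian, turns $\gamma^\mu D_\mu$ into $n\cdot\gamma\,\partial_u+\gamma^1\partial_x+\gamma^2\partial_y$ and removes $h$ from the action. Until the addendum, $v$ denotes this special coordinate.

In the Bjorken-Drell representation we expand each spinor, with coefficients $f_1,\dots,f_4$, in the basis

$$
\tfrac1{\sqrt2}\begin{pmatrix}\uparrow\\ \uparrow\end{pmatrix},\quad
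\tfrac1{\sqrt2}\begin{pmatrix}\downarrow\\ \downarrow\end{pmatrix},\quad
\tfrac1{\sqrt2}\begin{pmatrix}\uparrow\\ -\uparrow\end{pmatrix},\quad
\tfrac1{\sqrt2}\begin{pmatrix}\downarrow\\ -\downarrow\end{pmatrix},
$$

and form the doublets $X=(f_2,f_3)^T$ and $Y=(f_4,f_1)^T$. Let $T=\sigma_y\partial_x+\sigma_x\partial_y$, so that $T^2=\nabla_\perp^2$. Then $\bar\psi\psi'=X^\dagger Y'+Y^\dagger X'$, and the operators $n\cdot\gamma$, $\gamma^1\partial_x+\gamma^2\partial_y$ and $\gamma_5$ send $(X,Y)$ to

$$
(0,2X),\qquad(-iTX,\,iTY),\qquad(\sigma_zX,\,-\sigma_zY)
$$

respectively. For the gauge fields we define

$$
W_j=B_j+iA_j,\quad C=W_1+iW_2,\quad D=W_1-iW_2,\quad W_{12}=\partial_xW_2-\partial_yW_1,\quad \hat C=\begin{pmatrix}0&C\\C^*&0\end{pmatrix}.
$$

With no assumption about transverse dependence, the Lagrangian becomes

$$
\begin{aligned}
L={}&\sum_{j=a,b}\big[2iX_j^\dagger\partial_uX_j-X_j^\dagger TY_j+Y_j^\dagger TX_j+2gX_j^\dagger\hat CX_j\big]\\
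&+2i\big[X_\chi^\dagger\partial_vY_\rho+Y_\rho^\dagger\partial_vX_\chi+Y_\chi^\dagger\partial_vX_\rho+X_\rho^\dagger\partial_vY_\chi\big]\\
&+i\big\{2M_1X_\chi^\dagger X_a+M_2(X_\rho^\dagger Y_b+Y_\rho^\dagger X_b)-h.c.\big\}\\
&-2k\big(|\partial_vC|^2+|\partial_vD|^2\big)+8Kv^{-2}|W_{12}|^2 .
\end{aligned}
$$

Writing $J=2\sum_{j=a,b}f_2^{(j)*}f_3^{(j)}$, we obtain the equations of motion

$$
TX_a=0,\qquad TX_b=iM_2X_\rho,\qquad\partial_vX_\rho=0,\tag{1}
$$

$$
\partial_vY_\rho=-M_1X_a,\qquad2\partial_vX_\chi=-M_2X_b,\qquad2\partial_vY_\chi=-M_2Y_b,\tag{2}
$$

$$
2(i\partial_u+g\hat C)X_a-2iM_1X_\chi=TY_a,\qquad2(i\partial_u+g\hat C)X_b-iM_2Y_\rho=TY_b,\tag{3}
$$

$$
4k\partial_v^2W_1+8Kv^{-2}\partial_yW_{12}=-gJ^\dagger,\qquad4k\partial_v^2W_2-8Kv^{-2}\partial_xW_{12}=igJ^\dagger.\tag{4}
$$

The gauge symmetry of paper III, with complex parameter $\vartheta(u,x,y)$ and $\Theta=\mathrm{diag}(\vartheta^*,\vartheta)$, reads

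$$
\delta W_j=-\frac ig\partial_j\vartheta,\qquad\delta Y_{a,b,\chi}=2\Theta X_{a,b,\chi},\qquad\delta Y_\rho=-2\Theta^\dagger X_\rho .\tag{5}
$$

In addition, $L$ changes only by a total derivative under

$$
\delta Y_a=\eta_a(u,v),\qquad\delta Y_\chi=\eta(u,v)+\zeta(u,x,y),\qquad\delta Y_b=-\frac{2}{M_2}\partial_v\eta,\qquad\delta D=d_0(u)+d_1(u)v .\tag{6}
$$

The parameters in (6) depend arbitrarily on the evolution variable $u$, so these too are gauge transformations.

**Constructing the Avatar**

We consider smooth fields, periodic in $x$ and $y$ with arbitrary periods. The spinors may be commuting or Grassmann-valued. We impose no condition on the transverse averages. Of each *nonconstant* transverse Fourier mode we require, at every $u$:

--that $X_\chi$, $X_\rho$ and $Y_\rho$ tend to zero as $v\to+\infty$;

--that $\int dv\,\big(|\partial_vW_1|^2+|\partial_vW_2|^2+v^{-2}|W_{12}|^2\big)$ be finite.

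For $K\neq0$, the second condition says that each gauge kinetic term has a finite integral over $v$.

Let $\kappa^2=\frac12M_1M_2$, and for $s=\pm$ define

$$
G_s=X_b+sX_a,\qquad\mathcal F_s=\kappa^{-1}\big(M_1X_\chi+\tfrac s2M_2Y_\rho\big).
$$

Then $J=\sum_sG_{s\uparrow}^*G_{s\downarrow}$, where the arrows label the upper and lower components. The equations of the avatar of paper IV are

$$
\partial_uG_s=s\kappa\mathcal F_s+ig\hat CG_s,\qquad\partial_v\mathcal F_s=-\kappa G_s,\qquad2k\,\partial_v^2C=-gJ^\dagger .\tag{7}
$$

*For every solution of (1)-(4) obeying the conditions above, $G_s$ and $\mathcal F_s$ are independent of $x,y$, and together with the transverse average of $C$ they satisfy (7). Every smooth solution of (7) arises in this way. Two four-dimensional solutions give the same solution of (7) if and only if they are related by (5) and (6).*

We begin the proof with the fermions. By (1), $X_\rho$ is independent of $v$, so its nonconstant modes vanish. Averaging $TX_b=iM_2X_\rho$ over the box shows that its constant mode also vanishes. Hence $TX_a=TX_b=0$, so $X_a$ and $X_b$ are harmonic on the torus and independent of $x,y$. By (2), the nonconstant modes of $X_\chi$ and $Y_\rho$ are then independent of $v$, and so vanish.

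It follows that $J$ sources only the constant mode of $W_j$. For a mode with wave vector $\vec\ell\neq0$, the divergence and curl of (4) give

$$
\partial_v^2(\vec\ell\cdot\vec W)=0,\qquad v^2\partial_v^2W_{12}=-\frac{2K\ell^2}{k}W_{12}.
$$

Since $\partial_v\vec W$ is square integrable, the first equation makes $\vec\ell\cdot\vec W$ independent of $v$. In the second, on either half-line, put $W_{12}=|v|^{1/2}\varphi(\tau)$ with $\tau=\ln|v|$. Then

$$
\varphi''=\Big(\frac14-\frac{2K\ell^2}k\Big)\varphi,\qquad\int d\tau\,|\varphi|^2=\int dv\,v^{-2}|W_{12}|^2<\infty .
$$

No nonzero solution of a constant-coefficient linear equation is square integrable on the whole line, so $W_{12}=0$. The nonconstant part of $W_j$ is therefore the gradient of a periodic, $v$-independent function, and we remove it by (5).

Now the left sides of (3) are independent of $x,y$, while the right sides have zero average. Both sides must vanish, and so $Y_a,Y_b$ are independent of $x,y$. Combining (3), the first two equations of (2), and (4) gives (7), together with $\partial_v^2D=0$.

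By the last equation of (2), what is left in $Y_a,Y_b,Y_\chi$ and $D$ has exactly the form (6), and can be removed. Every solution is thus gauge equivalent to one with

$$
X_\rho=Y_a=Y_b=Y_\chi=D=0
$$

and with all other fields independent of $x,y$. Conversely, any solution of (7), completed by these zeros, solves (1)-(4). Because $X_\rho=0$ on solutions, (5) and (6) leave $G_s$, $\mathcal F_s$ and the average of $C$ unchanged. This completes the proof.

The five fields just set to zero are the $\mathcal B$ team, which is therefore pure gauge. No gauge invariance is lost in passing to the avatar, because its variables are the gauge-invariant ones. The proof also covers the Majorana term $\bar\psi_a\,n\cdot\gamma\,\chi^c$ retained in paper V. That term involves only $X_a$ and $X_\chi$, and simply passes into the avatar. We omit it below.

The reduced action is the avatar action times a constant proportional to the area of the box, which we absorb into $G_s$, $\mathcal F_s$ and $k$. We eliminate $\mathcal F_s$ and $C$, and expand $G_{s\sigma}=(2\pi)^{-1/2}\int dp\,e^{-ipv}c_{s\sigma}(p)$, where $\sigma=\pm1$ stands for $\uparrow,\downarrow$. The generator of $u$ evolution is $H=H_0+H_I$, with

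$$
H_0=\sum_{s,\sigma}\int dp\;\omega_s(p)\,c_{s\sigma}^\dagger c_{s\sigma},\qquad\omega_s(p)=\frac{s\kappa^2}p,
$$

$$
H_I=\sum_{s,s'}\int d^4p\;\delta(p_1+p_2-p_3-p_4)\,V\,c^\dagger_{s\downarrow}(p_3)c_{s\uparrow}(p_1)\,c^\dagger_{s'\uparrow}(p_4)c_{s'\downarrow}(p_2),\tag{8}
$$

$$
V=\frac{\lambda}{2\pi(p_1-p_3)^2},\qquad\lambda=-\frac{g^2}{2k}.
$$

The species $s=+$ is ordinary and $s=-$ is tachyonic. The singularities at zero momentum and zero momentum transfer need a prescription, but we shall use the kernels only away from them.

**Exact Solutions**

The term of (8) with $s=+$, $s'=-$ describes the process

$$
(+\uparrow,p_1)\,(-\downarrow,p_2)\to(+\downarrow,p_3)\,(-\uparrow,p_4).\tag{9}
$$

We write $\Delta$ for the final minus the initial value of an additive quantity. With momentum conserved,

$$
\Delta\omega=\kappa^2\,\frac{(p_1-p_3)(p_1p_3+p_2p_4)}{p_1p_2p_3p_4}.
$$

Besides forward scattering, there is therefore a resonance at

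$$
p_3=rp_2,\qquad p_4=-rp_1,\qquad r=\frac{p_1+p_2}{p_2-p_1},\qquad\text{where}\quad V=\frac\lambda{2\pi}\frac{(p_2-p_1)^2}{(p_1^2+p_2^2)^2}.\tag{10}
$$

For commuting fields, the four waves in (9) form a closed system, on or off resonance. Take nonzero momenta with $p_1-p_3=p_4-p_2=q\ne0$, and set

$$
G_+=\begin{pmatrix}a_+e^{-ip_1v}\\b_+e^{-ip_3v}\end{pmatrix},\qquad G_-=\begin{pmatrix}a_-e^{-ip_4v}\\b_-e^{-ip_2v}\end{pmatrix}.
$$

Then $J^\dagger=Ze^{-iqv}$, with $Z=z_++z_-$ and $z_s=b_s^*a_s$. We take $gC=-\nu Ze^{-iqv}$, with $\nu=\lambda/q^2$, and let $\mathcal F_s$ consist of the same waves as $G_s$. No new harmonics are generated, and (7) reduces exactly to

$$
i\dot a_s=\omega^a_sa_s+\nu Zb_s,\qquad i\dot b_s=\omega^b_sb_s+\nu Z^*a_s .\tag{11}
$$

Here the dot is $\partial_u$, and $\omega^{a}_s,\omega^b_s$ are the free frequencies of the four waves.

Define $m_s=\frac12(|a_s|^2-|b_s|^2)$ and $\epsilon_s=\omega_s^a-\omega_s^b$. Then

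$$
i\dot z_s=\epsilon_sz_s-2\nu Zm_s,\qquad\dot m_s=2\nu\,\mathrm{Im}(Zz_s^*),
$$

which is a classical two-spin model of Gaudin's type [5]. It conserves $m_++m_-$, both $|z_s|^2+m_s^2$, and $\mathcal E=\sum_s\epsilon_sm_s+\nu|Z|^2$. Consequently

$$
\dot m_+^2=4\nu^2|z_+|^2|z_-|^2-\Big(\mathcal E-\sum_s\epsilon_sm_s-\nu|z_+|^2-\nu|z_-|^2\Big)^2 .
$$

The conserved quantities turn the right side into a polynomial in $m_+$, whose quartic terms cancel. Thus $m_+$ is a Weierstrass elliptic function or a degeneration of one, and the phases follow from (11) by quadrature. Each of these solutions lifts to an exact solution of the four-dimensional theory.

On resonance, $\epsilon_+=\epsilon_-$, there is an elementary solution. With the free phases removed from the amplitudes, it is

$$
\begin{pmatrix}a_+\\b_+\end{pmatrix}=\varepsilon e^{-i\Omega u\sigma_x}\begin{pmatrix}\cos\delta\\\sin\delta\end{pmatrix},\qquad
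\begin{pmatrix}a_-\\b_-\end{pmatrix}=\varepsilon e^{-i\Omega u\sigma_x}\begin{pmatrix}\sin\delta\\\cos\delta\end{pmatrix},\qquad\Omega=\nu\varepsilon^2\sin2\delta .\tag{12}
$$

To verify it, note that $\sum_sb_s^*a_s=\varepsilon^2\sin2\delta$ for all $u$. At $u=\pi/(2|\Omega|)$ the intensities of the upper and lower components have been interchanged, however small the amplitude $\varepsilon$.

**Conserved Charges**

Integrable models of the Thirring type have infinitely many conserved charges with independent quadratic parts [6]. We look for such charges as translation-invariant formal series $Q=Q_2+Q_4+Q_6+\cdots$ in commuting or Grassmann fields, with

$$
Q_2=\sum_{s,\sigma}\int dp\;w_{s\sigma}(p)\,c^\dagger_{s\sigma}c_{s\sigma}
$$

and $w_{s\sigma}$ continuous for $p\neq0$. This is the form a quadratic charge takes if it commutes with $H_0$, momentum, fermion number and chirality.

Call a set of momenta *regular* if no nonempty proper subset of them, counted as incoming, adds up to zero. We ask only that the kernels of $Q_4$ and $Q_6$ be continuous at regular points. This admits all charges built from products of fields and powers of $\partial_v$ and $\partial_v^{-1}$.

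*If $Q$ is conserved, then*

$$
w_{s\sigma}(p)=\alpha_1p+\alpha_2\frac sp+\beta_s+\beta_5\sigma\tag{13}
$$

*for some constants. That is, $Q_2$ is the quadratic part of a combination of momentum, energy, the two fermion numbers and the chiral charge, all five of which are conserved.*

We use the resonance method of Zakharov and Schulman [7]. The link between four-wave invariants and web geometry is due to Balk and Ferapontov [8].

*Fourth order.* Let $U$ be the kernel in $Q_4$ of the monomial (9). Conservation requires $[H_0,Q_4]+[H_I,Q_2]=0$, or

$$
U\,\Delta\omega=V\,\Delta w .\tag{14}
$$

The resonance (10) is regular whenever $p_1p_2(p_2^2-p_1^2)\ne0$, and there $V\neq0$. Hence on (10)

$$
w_{+\uparrow}(p_1)+w_{-\downarrow}(p_2)=w_{+\downarrow}(p_3)+w_{-\uparrow}(p_4).\tag{15}
$$

Three nonconstant solutions are $p$, $s/p$ and $\sigma\ln|p|$, the last because $|p_1p_3|=|p_2p_4|$. That there are no others is a case of Bol's bound on the rank of a web [9], whose short proof we include.

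We may assume that the $w$'s are smooth. Indeed, averaging $w(e^\tau p)$ against a smooth weight in $\tau$ preserves (15), and a finite-dimensional space of solutions is closed under locally uniform limits.

Regard all four momenta as functions of $(p_1,p_2)$. With $\mu=2p_1p_2/(p_2^2-p_1^2)$,

$$
d\ln|p_3|=\mu\,d\ln|p_1|+(1-\mu)\,d\ln|p_2|,\qquad d\ln|p_4|=(1+\mu)\,d\ln|p_1|-\mu\,d\ln|p_2| .
$$

The four differentials are pairwise independent on any open sector where $\mu$ is finite and different from $0,\pm1$. Differentiating (15) $m$ times gives $m+1$ linear equations for the four $m$-th derivatives of the $w$'s, in terms of lower ones. By the Vandermonde determinant, their rank is $\min(m+1,4)$.

For $m=3$ these equations determine the third derivatives. The first and second derivatives therefore obey a linear differential equation along any path in the sector, and are fixed by their values at one point. At that point the equations with $m=1,2$ leave $2+1=3$ free parameters. So on each sector the three solutions above span all solutions, up to constants.

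It remains to match the sectors. On a sector each $p_i$ covers a whole half-line, and all eight sign patterns with $p_1p_2p_3p_4<0$ occur. Two sectors that share the sign of some $p_i$ have the same three coefficients, so the coefficients agree everywhere. The additive constant in the $i$-th function might still contain a multiple of $\mathrm{sgn}\,p_i$. Multiplying the relation among the constants by $\mathrm{sgn}\,p_i$ and summing over the eight patterns shows that it does not. The general solution of (15) is thus

$$
w_{s\sigma}(p)=\alpha_1p+\alpha_2\frac sp+\alpha_3\,\sigma\ln|p|+\beta_s+\beta_5\sigma .\tag{16}
$$

*Sixth order.* To remove $\alpha_3$, we evaluate $[H_0,Q_6]+[H_I,Q_4]=0$ on the monomial

$$
(+\uparrow,6)\,(-\downarrow,3)\,(-\uparrow,3)\to(+\uparrow,-4)\,(-\uparrow,8)\,(-\downarrow,8).
$$

This point is regular. The total momentum is $12$ and the total frequency is $-\kappa^2/2$ on both sides, so $Q_6$ drops out.

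By the analogue of (14), any quartic monomial absent from $H_I$ has zero kernel in $Q_4$ at regular points. Every vertex therefore flips the spin of each line passing through it. The ordinary neutrino keeps its spin, so it must pass through both vertices, and there is only one possible contraction:

$$
(+\uparrow,6)(-\downarrow,3)\to(+\downarrow,1)(-\uparrow,8),\qquad(+\downarrow,1)(-\uparrow,3)\to(+\uparrow,-4)(-\downarrow,8).
$$

For these two steps $\Delta_1\omega=-\Delta_2\omega=25\kappa^2/24$. Applying (14) to each, we find

$$
0=V_2U_1-V_1U_2=V_1V_2\,\frac{\Delta_1w+\Delta_2w}{\Delta_1\omega}=\frac{V_1V_2}{\Delta_1\omega}\,\alpha_3\ln\frac23 .
$$

Hence $\alpha_3=0$, which proves (13).

The conclusion extends in three directions.

--*Quantum charges.* Suppose $Q$ is a series in $\lambda$ whose $n$-th term is normal ordered and has degree at most $2n+2$. Reordering and multiple contractions lower the degree. The terms of highest degree thus obey the equations just solved, and (13) holds for the zeroth-order term.

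--*Additional interactions.* Add any local polynomial of degree four or more in $G_s$, $\mathcal F_s$, their conjugates and their $v$ derivatives. This changes $V$ by a polynomial in the $p_i$ and $1/p_i$. On (10), such a polynomial has poles only at $p_1p_2(p_2^2-p_1^2)=0$, so it cannot cancel the double pole of $V$ at $p_1^2+p_2^2=0$. The new vertex is a nonzero rational function, and (15) follows by continuity. By (16), there are still at most six independent quadratic parts.

--*Charges with no power series.* For commuting fields, let $Q$ be any function on the four-wave configurations that is constant along solutions, such as the spatial mean of a conserved density. Suppose only that $Q$ equals the $w$-weighted sum of the four intensities, up to $o(\varepsilon^2)$ at small amplitude. Comparing $u=0$ with $u=\pi/(2|\Omega|)$ in (12), with $\delta=\pi/8$, gives $\varepsilon^2\Delta w=o(\varepsilon^2)$. So (15) and (16) hold at every nonzero coupling, without perturbation theory.

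**The Neutrino Lifetime**

In the Fock space of paper III, the modes with $\omega_s(p)<0$ are filled. Take an ordinary neutrino $(+\uparrow)$ with $p_1=p>0$. If $p_2>p$, the resonance (10) has $p_3>0$ and $p_4<0$. Then $c_{-\downarrow}(p_2)$ creates a hole, and (9) describes decay into an ordinary neutrino and a tachyon pair. This resembles the pair emission that Cohen and Glashow studied for superluminal neutrinos [10], although here the ordinary species decays too.

No other channel is open at first order in $H_I$. Three ordinary quanta sharing the momentum $p$ would each have more energy than their parent. The golden rule therefore gives the rate per unit $u$ as

$$
\Gamma=2\pi\int dp_2\,dp_3\;V^2\,\delta(\Delta\omega).
$$

On (10), at fixed $p$ and $p_2$, we have $|\partial\Delta\omega/\partial p_3|=\kappa^2(p^2+p_2^2)/(r\,p\,p_2)^2$. Substituting $p_2=p\tan\theta$, we find

$$
\Gamma=\frac{\lambda^2}{2\pi\kappa^2}\int_p^\infty dp_2\,\frac{p^2p_2^2(p_2^2-p^2)^2}{(p^2+p_2^2)^5}
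=\frac{\lambda^2}{32\pi\kappa^2p}\int_{\pi/4}^{\pi/2}d\theta\,\sin^24\theta .
$$

The last integral is $\pi/8$, so to lowest order

$$
\Gamma=\frac{g^4}{1024\,k^2\kappa^2|p|}.\tag{17}
$$

The avatar is invariant under $G\to\sigma_xG$ with $C\to C^*$, under the charge conjugation $G\to i\sigma_yG^*$, and under LCR. These symmetries relate all eight kinds of quanta, so (17) applies to each of them.

**Discussion**

The avatar captures the four-dimensional equations completely, and it has a solvable nonlinear sector. It is not, however, integrable in the way the Thirring model is. LCR supplies two species with opposite mass squared, which makes the resonance (10) possible. Gauge exchange gives that resonance an amplitude that no contact term can cancel. The same amplitude destroys the higher charges and makes the neutrinos unstable.

The reduction was proved in a periodic transverse box, under the stated falloff conditions. Our classification concerns the quadratic parts of charges, and says nothing about charges that begin at higher order. We have not constructed the interacting quantum theory beyond perturbation theory, nor coupled it to the Standard Model.

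**Addendum**: Solution of the $h$ problem.

We return to the original coordinates. Reflection in the light cone with apex $(u,\vec x_\perp,v)=(c,\vec a,v_0)$ acts as

$$
h\to-h-R_{\vec a,c}-v_0,\qquad R_{\vec a,c}=\frac{|\vec x_\perp-\vec a|^2}{u-c}.\tag{18}
$$

Besides translations and rotations, VSR supplies the boosts $h\to\gamma h(\gamma u,\vec x_\perp)$, with $\gamma>0$, and the null rotations

$$
h\to h(u,\vec x_\perp-\vec\alpha u)-\vec\alpha\cdot\vec x_\perp+\tfrac12\alpha^2u .
$$

Paper V inferred that closure of the group requires shifts of $h$ by arbitrary functions of $(u,x,y)$. Consider instead the smaller space $\mathcal N$ of functions

$$
r_2(u)\,x_\perp^2+\vec r_1(u)\cdot\vec x_\perp+r_0(u),\tag{19}
$$

with isolated singularities in $u$ allowed. It contains every $R_{\vec a,c}$ and is mapped into itself by all the transformations above. Hence the group already closes on shifts by $\mathcal N$.

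These shifts leave unchanged the shear

$$
S_{ij}=\partial_i\partial_jh-\tfrac12\delta_{ij}\nabla_\perp^2h,\qquad i,j=1,2 .
$$

The shear changes sign under (18), scales like $h$ under boosts, is a tensor under rotations, and is a scalar under null rotations and translations. We may therefore add to the Lagrangian the invariant term

$$
L_\phi=\Lambda_{ij}S_{ij},
$$

where the symmetric traceless multiplier $\Lambda_{ij}$ is odd under LCR and scales oppositely to $\phi$ under boosts. Varying $\Lambda_{ij}$ gives

$$
S_{ij}=0.\tag{20}
$$

The rest of the action is independent of $h$ when written in special coordinates. Varying $h$ therefore gives only $\partial_i\partial_j\int dv\,\Lambda_{ij}=0$, which does not affect the avatar. Without a multiplier, one can use the invariant action $\int du\,dx\,dy\,(S_{ij}S_{ij})^{1/2}$, whose absolute minima are the solutions of (20).

Equation (20) says that $h_{xy}=0$ and $h_{xx}=h_{yy}$. It follows that $h_{xx}$ depends only on $u$, and the solutions are exactly the functions (19). All of them are related by shifts in $\mathcal N$ to the function $h_0=-x_\perp^2/2u$ proposed in paper IV.

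No stronger invariant equation is possible:

*Let a local equation be any closed condition on the coordinates, on $h$, and on its derivatives up to some order $m$. If it is invariant under all the reflections (18), it is invariant under all shifts in $\mathcal N$. In particular, if it admits $h_0$, it admits every solution of (20).*

To prove this, fix a point with $u=u_0$. The order-$m$ Taylor polynomials whose addition maps the condition at that point onto itself form a closed additive group. Composing two reflections shows that this group contains $R_{\vec a,c'}-R_{\vec a,c}$ for $c,c'\ne u_0$. For any real $\tau$, it therefore contains

$$
\lim_{N\to\infty}N\big(R_{\vec a,c+\tau/N}-R_{\vec a,c}\big)=\tau\,\frac{|\vec x_\perp-\vec a|^2}{(u-c)^2}.
$$

As $\vec a$ varies, the numerators span $x_\perp^2,x,y,1$. For $m+1$ distinct values of $c$, the Taylor polynomials of $(u-c)^{-2}$ span all polynomials in $u$ of degree at most $m$, by the Vandermonde determinant. The group thus contains the Taylor polynomial of every function (19), as claimed.

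Finally, we can identify the role of the equation $\partial^\mu\phi\,\partial_\mu\phi=2h_u-|\nabla_\perp h|^2=0$ studied in paper IV. On (19) it becomes

$$
\dot r_2=2r_2^2,\qquad\dot{\vec r}_1=2r_2\vec r_1,\qquad\dot r_0=\tfrac12|\vec r_1|^2 .
$$

For $r_2=0$, the surfaces of constant $\phi$ are null planes. Otherwise $r_2=-1/[2(u-c)]$ and $\vec r_1=\vec a/(u-c)$, and

$$
h=-\frac{|\vec x_\perp-\vec a|^2}{2(u-c)}-d .
$$

This is precisely the four-parameter family conjectured in paper IV. It consists of the non-planar solutions of the invariant equation (20) in the gauge $\partial^\mu\phi\,\partial_\mu\phi=0$.
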